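# Calibrated representations of affine Hecke algebras: arbitrary parameters and a dominance criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and construct the simple calibrated modules of affine Hecke algebras for all root data and all values of the parameters. The field is any algebraically closed field, with one condition on the lattice in characteristic 2. For equal parameters we also replace Ram's criterion, which tests every standard tableau of a shape, by the dominance of one explicit sum of roots.

## 1. Previous results and what is new

A module over an affine Hecke algebra is *calibrated* if it is the direct sum of its weight spaces. The best previous results I know are the following.

* Ram classified the simple calibrated modules over $\mathbb C$, for the weight lattice and one parameter $q$. He treated $q$ not a root of unity in [R1] and $q^2\ne\pm1$ in [R2]. Other lattices can be reached by Clifford theory [RR]; see also [PdA].
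* Ruff [Ru] treated type $A$ in arbitrary characteristic. Davis [Da] treated rank two with one parameter at roots of unity.
* For unequal parameters, Parkinson [Par, Theorem 2.6] constructed a family of calibrated modules from a list of rank two cases. He left the classification open [Par, §2]. Daugherty and Ram [DR, Theorem 3.3] obtained it in type $C$, assuming that the main parameter is not a root of unity and imposing further conditions on the parameters.
* For double affine Hecke algebras of reduced root systems, Cherednik [Ch, §6] determined when an induced module has a calibrated quotient.

This paper proves three theorems.

**Theorem A** gives the classification, seminormal form and dimensions with no restriction on the parameters. It solves the problem left open by Parkinson. It includes modules with weight multiplicities greater than one, and modules that exist only in small characteristic. The proof uses no classification of rank two modules. It also applies to Kac–Moody root data; in the reduced double affine case it overlaps with [Ch].

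**Theorem B** decides whether a weight occurs in a calibrated module without running through the tableaux of its shape, for all parameters.

**Theorem C** strengthens Ram's theorem in its original setting. A weight $t$ occurs in a calibrated module if and only if
$$\sum_{\alpha>0,\ t(X^\alpha)=q^2}\alpha\;-\sum_{\alpha>0,\ t(X^\alpha)=1}\alpha$$
is dominant for the positive roots with $t(X^\alpha)=1$. This holds whenever the order of $q^2$ is at least the Coxeter number, and that bound is sharp outside type $A$.

The use of intertwiners along walks of chambers follows [R1]. Section 4 is modelled on the polynomial representation and deformed braid relation of quiver Hecke algebras [KL, Ro]; compare [KR].

## 2. Statements

### The algebra

Let $\Bbbk$ be an algebraically closed field and $\Lambda$ a lattice. Fix linearly independent simple roots $\alpha_i\in\Lambda$ and coroots $\alpha_i^\vee\in\operatorname{Hom}(\Lambda,\mathbb Z)$ whose pairings form a generalized Cartan matrix. Let $W$ be the Weyl group and $R\supset R^+$ the real roots. Let $m_{ij}$ be the order of $s_is_j$, and $R_{ij}$ the subsystem generated by $\alpha_i,\alpha_j$. Affine Hecke algebras correspond to finite $W$.

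**Standing assumption.** If $\operatorname{char}\Bbbk=2$, then $\alpha_i^\vee(\Lambda)=\mathbb Z$ for all $i$. This holds for the weight lattice.

Choose $q_i,q_i'\in\Bbbk^\times$ depending only on the $W$-orbit of $\alpha_i$, with $q_i'=q_i$ unless $\alpha_i^\vee(\Lambda)=2\mathbb Z$. Put
$$c_i(z)=\frac{q_i+(q_i'-q_i'^{-1})z-q_i^{-1}z^2}{1-z^2}.$$
If $q_i'=q_i$, this equals $(q_i-q_i^{-1}z)/(1-z)$.

Let $A=\Bbbk[X^\lambda:\lambda\in\Lambda]$, with fraction field $K$. For $\alpha\in W\alpha_i$ put $c_\alpha=c_i(X^{-\alpha})$ and $n_\alpha=c_\alpha c_{-\alpha}$. Then
$$c_\alpha+c_{-\alpha}=q_i+q_i^{-1}.\tag{1}$$

The algebra $H$ is generated by $A$ and elements $T_i$. The $T_i$ satisfy the braid relations, and $C_i=T_i+q_i^{-1}$ satisfies
$$C_i^2=(q_i+q_i^{-1})C_i,\qquad fC_i-C_i\,s_i(f)=c_{\alpha_i}\,(f-s_i(f))\quad(f\in A).\tag{2}$$

We use the standard embedding
$$H\subset K\rtimes W,\qquad C_i=(1+s_i)c_{\alpha_i},$$
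from [Lu, §5]. It is valid in our generality: the relations are identities in finite root systems of rank at most two, and they specialize from generic parameters. Triangularity in the Bruhat order gives injectivity and $H=\bigoplus_wT_wA$.

### Skew weights

A *weight* is an algebra homomorphism $t:A\to\Bbbk$. We also write $f(t)$ for $t(f)$, and $W_t$ for the stabilizer of $t$. A module $M$ is *calibrated* if $M=\bigoplus_tM_t$, where $M_t=\{v:fv=f(t)v\text{ for all }f\in A\}$.

Fix $t$. Let $\alpha\in W\alpha_i$ and $z_0=t(X^{-\alpha})$.

* The root $\alpha$ is a *pole* if $c_i(z)$ has a pole at $z_0$.
* It is a *zero of multiplicity* $\nu\geq1$ if it is not a pole and $c_i(z)c_i(z^{-1})$ vanishes to order $\nu$ at $z_0$.
* Poles and zeros are *special*. All other roots are *ordinary*.

These notions are invariant under $\alpha\mapsto-\alpha$ and under $(t,\alpha)\mapsto(wt,w\alpha)$. If $\beta$ is a pole, then $s_\beta t=t$ (Lemma 1), so $s_\beta$ permutes the poles and permutes the zeros.

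Let $\Sigma_t$ be the set of positive special roots, and put
$$F_t=\{w\in W:w\Sigma_t\subset R^+\},\qquad \Gamma_t=F_t\cap W_t.$$
The elements of $F_t$ play the role of Ram's standard tableaux. For $w\in F_t$ we have $w\Sigma_t=\Sigma_{wt}$. This has the following consequences.

* $F_{wt}=F_tw^{-1}$, so the sets $F_t\,t$ partition the weights.
* $s_iw\in F_t$ if and only if $w^{-1}\alpha_i$ is ordinary.
* $\Gamma_t$ is the stabilizer of $\Sigma_t$ in $W_t$, and $w\mapsto wt$ identifies $F_t/\Gamma_t$ with $F_t\,t$.

**Definition.** A finite rank two subsystem is *obstructed* if its special roots are, up to sign, exactly one pole $\beta$ and two zeros $\delta,\delta'$ of multiplicity one, and $\langle\delta,\beta^\vee\rangle\ne0$ in $\Bbbk$.

Here $s_\beta\delta=\pm\delta'$, because $s_\beta$ preserves only one line in the plane other than $\mathbb R\beta$. In particular, the last condition is automatic unless $\operatorname{char}\Bbbk\in\{2,3\}$.

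**Definition.** The weight $t$ is *skew* if, for every $w\in F_t$:

* **(S1)** no $w^{-1}\alpha_i$ is a pole;
* **(S2)** no $w^{-1}R_{ij}$ with $m_{ij}<\infty$ is obstructed.

This property depends only on the set $F_t\,t$.

### The theorems

**Theorem A.**

1. *A weight $t$ occurs in a calibrated $H$-module if and only if it is skew.*
2. *Let $t$ be skew. The space $V_t=\bigoplus_{w\in F_t}\Bbbk v_w$ is an $H$-module under*
$$fv_w=f(wt)v_w,\qquad C_iv_w=c_{\alpha_i}(wt)\,(v_w+v_{s_iw}),\tag{3}$$
*where $v_u=0$ for $u\notin F_t$. It has a commuting right $\Gamma_t$-action $v_w\cdot u=v_{wu}$. As $\rho$ runs through the simple $\Bbbk\Gamma_t$-modules, the modules*
$$L(t,\rho)=V_t\otimes_{\Bbbk\Gamma_t}\rho$$
*are simple, calibrated and pairwise non-isomorphic. The weights of $L(t,\rho)$ are the elements of $F_t\,t$, each with multiplicity $\dim\rho$.*
3. *If $W_t$ is finite, every simple calibrated module having $t$ as a weight is some $L(t,\rho)$.*

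Thus the simple calibrated modules of an affine Hecke algebra correspond bijectively to pairs consisting of a skew class $F_t\,t$ and a simple $\Bbbk\Gamma_t$-module $\rho$. Their dimensions are $|F_t|\dim\rho/|\Gamma_t|$.

For an affine Cartan matrix, suppose the value of $t$ on the null root is not a root of unity. Then no nontrivial translation fixes $t$, so $W_t$ is finite and part 3 applies. This covers double affine Hecke algebras without length zero elements, including type $C^\vee C_n$.

When $R$ is finite, call an element of $\Sigma_t$ a *wall* if it spans an extreme ray of the cone $\mathbb R_{\ge0}\Sigma_t$.

**Theorem B.** *Let $R$ be finite. A weight $t$ occurs in a calibrated module if and only if both of the following hold.*

* **(B1)** *No wall is a pole.*
* **(B2)** *There is no pole $\beta\in\Sigma_t$ such that exactly two walls $\delta,\delta'$ pair positively with $\beta^\vee$ and $R\cap(\mathbb R\delta+\mathbb R\delta')$ is obstructed with pole $\beta$.*

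Now suppose that all $q_i$ and $q_i'$ equal $q$. Put
$$Z=\{\alpha\in R:t(X^\alpha)=1\},\qquad Z^+=Z\cap R^+,\qquad P=\{\alpha\in R:t(X^\alpha)=q^2\}.$$
Call $U\subset P$ an *ideal* if $\delta+\beta\in U$ whenever $\delta\in U$, $\beta$ is simple in $Z^+$, and $\delta+\beta\in R$. Put
$$\kappa(U)=\sum_{\delta\in U}\delta-\sum_{\beta\in Z^+}\beta .$$
Say that $\kappa(U)$ is *dominant* if $\langle\kappa(U),\beta^\vee\rangle\ge0$ for all $\beta\in Z^+$.

**Theorem C.** *Let $R$ be finite and irreducible with Coxeter number $h$. Let all parameters equal $q$, and let $e\le\infty$ be the multiplicative order of $q^2$.*

1. *If $e\ge h$, then $t$ occurs in a calibrated module if and only if $\kappa(P\cap R^+)$ is dominant.*
2. *Let $e>h$ and let $\Lambda$ be the weight lattice. The simple calibrated modules with weights in $Wt$ correspond bijectively to the ideals $U\subset P$ with $\kappa(U)$ dominant. The module attached to $U$ has a weight basis indexed by $\{w: wZ^+\subset R^+,\ P\cap w^{-1}R^+=U\}$.*
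3. *If $R$ is not of type $A$, the equivalence in part 1 fails for $e=h-1$.*

## 3. Poles and walks

Fix $t$. Let $\mathcal O\subset K$ be the local ring at $t$, with maximal ideal $\mathfrak m$. If $\gamma$ is not a pole, then $c_\gamma\in\mathcal O$. If $\gamma$ is ordinary, $c_\gamma$ is a unit. If $\gamma$ is a zero, $n_\gamma\in\mathfrak m$.

**Lemma 1.** *Let $\beta$ be a pole and $s=s_\beta$. Then $st=t$, and $c_\beta(f-s(f))\in\mathcal O$ for all $f\in\mathcal O$. Its value $\nabla f$ at $t$ satisfies*
$$\nabla(fg)=f(t)\nabla g+g(t)\nabla f,\qquad \nabla X^\lambda=r\,\langle\lambda,\beta^\vee\rangle\,t(X^\lambda)$$
*for a constant $r\neq0$.*

*Proof.* Put $z=X^{-\beta}$ and $k=\langle\lambda,\beta^\vee\rangle$. The pole lies at $z_0=\pm1$, and it is simple by the standing assumption. If $z_0\ne1$, then $q_i'\ne q_i$, so $k$ is even. Thus $z_0^k=1$ in all cases. Since $s(X^\lambda)=X^\lambda z^k$, we get $st=t$.

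The function $c_i(z)(1-z^k)$ is regular at $z_0$, with value $-kz_0^{-1}\operatorname{Res}_{z_0}c_i$. This proves regularity for $f\in A$ and the formula for $\nabla X^\lambda$. Every element of $\mathcal O$ can be written with an $s$-invariant denominator not vanishing at $t$, so regularity holds on $\mathcal O$. The product rule follows from $fg-s(fg)=f\,(g-s(g))+s(g)\,(f-s(f))$. ∎

**Lemma 2.** *If $M$ is calibrated and $M_t\ne0$, then no simple root is a pole at $t$.*

*Proof.* Suppose $\alpha_i$ is a pole. By Lemma 1 and the standing assumption, there is $f\in A$ with $\nabla f\ne0$. For $0\ne v\in M_t$, relation (2) gives $(f-f(t))C_iv=(\nabla f)v$. But in a calibrated module, the image of $f-f(t)$ has zero component in $M_t$. ∎

Put $H\mathcal O=\bigoplus_wT_w\mathcal O\cong H\otimes_A\mathcal O$, a subspace of $K\rtimes W$. For $v\in M_t$, the map $y\mapsto yv$ extends $H$-linearly from $H$ to $H\mathcal O$, with $\mathcal O$ acting on $v$ by evaluation at $t$.

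Put $\tau_i=C_i-c_{\alpha_i}=s_ic_{\alpha_i}$. A *walk* is a sequence $1=u_0,\dots,u_r=u$ with $u_l=s_{i_l}u_{l-1}$. Its $l$-th step *crosses* the root $\eta_l=u_{l-1}^{-1}\alpha_{i_l}$. Attach to the walk the element
$$\theta=\tau_{i_r}\cdots\tau_{i_1}=u\prod_lc_{\eta_l}.$$

Suppose the walk crosses no pole. The identity $\tau_i\theta=C_i\theta-\theta c_{u^{-1}\alpha_i}$ shows inductively that $\theta\in H\mathcal O$. It also shows that $v\mapsto\theta v$ is the composite of the operators $C_{i_l}-c_{\alpha_{i_l}}(u_{l-1}t)$. This map sends $M_t$ to $M_{ut}$.

A reduced walk to $u$ gives $\theta_u=u\prod_{\gamma>0,\,u\gamma<0}c_\gamma$. Every walk to $u$ crosses all the roots in this product, so the reduced walk crosses no pole either. Successive crossings of a pair $\pm\gamma$ alternate in sign. Hence
$$\theta=\theta_u\prod_{\gamma>0}n_\gamma^{\lfloor r_\gamma/2\rfloor},\tag{4}$$
where $r_\gamma$ is the number of crossings of $\pm\gamma$. In particular, $\theta M_t=0$ if $r_\gamma\ge2$ for some zero $\gamma$.

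For $w\in F_t$, the element $w$ is $\theta_w$ times a unit of $\mathcal O$, so $w\in H\mathcal O$. The map $M_t\to M_{wt}$, $v\mapsto wv$, is the composite of the normalized operators $c_{\alpha_{i_l}}(u_{l-1}t)^{-1}C_{i_l}-1$ along any walk to $w$ crossing only ordinary roots. Concatenating such walks gives
$$w'(wv)=(w'w)v\qquad(w\in F_t,\ w'\in F_{wt}).\tag{5}$$
So these maps are isomorphisms, and $\Gamma_t$ acts on $M_t$.

## 4. Rank two

In this section $R$ is finite of rank two, $|W|=2m$, and $t$ satisfies (S1).

### 4.1. Notation when there is one pole

Suppose $\beta$ is the only positive pole, and put $s=s_\beta$. List in angular order the roots in a closed half-plane bounded by $\mathbb R\beta$:
$$-\beta=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_m=\beta.$$
Then $s\gamma_j=\gamma_{m-j}$. The simple systems for which $\beta$ is positive are $\{-\gamma_{j-1},\gamma_j\}$ for $1\le j\le m$. Let $w_j\in W$ send this system to $\{\alpha_1,\alpha_2\}$. With the appropriate index $i$ in each formula,
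$$\tau_iw_j=w_{j+1}c_{\gamma_j},\qquad \tau_iw_{j+1}=w_jc_{-\gamma_j}\qquad(1\le j<m),\tag{6}$$
$$C_iw_j=w_j(1+s)c_\beta\qquad(j=1,m).\tag{7}$$

By (S1), $F_t=\{w_a,\dots,w_b\}$ with $2\le a\le b\le m-1$. The roots $\gamma_{a-1}$ and $\gamma_b$ are zeros, and $\gamma_a,\dots,\gamma_{b-1}$ are ordinary. Put
$$n_j=n_{\gamma_j},\qquad N=n_1\cdots n_{a-1}\in\mathfrak m.$$

**Lemma 3.** *$R$ is obstructed if and only if $a+b=m+1$ and $\nabla N\neq0$.*

*Proof.* If $R$ is obstructed, then $s$ exchanges $\gamma_{a-1}$ and $\gamma_b$, so $a+b=m+1$.

Assume this equality. Let $\nu\ge1$ be the total multiplicity of the zeros among $\gamma_1,\dots,\gamma_{a-1}$. By symmetry, the total among $\gamma_1,\dots,\gamma_{m-1}$ is $2\nu$. If $\nu\geq2$, then $R$ is not obstructed, and $N\in\mathfrak m^2$ gives $\nabla N=0$. If $\nu=1$, then $N$ is a unit times $X^{-\delta}-t(X^{-\delta})$, where $\delta=\gamma_{a-1}$. By Lemma 1, $\nabla N$ is then a nonzero constant times $\langle\delta,\beta^\vee\rangle$. ∎

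### 4.2. The obstruction

**Proposition 4.** *If $R$ is obstructed and $M$ is calibrated, then $M_t=0$.*

*Proof.* Let $v\in M_t$ and $\mathcal A=\{y\in H\mathcal O:yv=0\}$. This set is stable under $H$ on the left and $\mathcal O$ on the right.

We first show that if $y\in\mathcal A\cap w_j(K\rtimes\langle s\rangle)$ and $\gamma=w_j^{-1}\alpha_i\ne\beta$, then $\tau_iy\in\mathcal A$. Write $c_\gamma=f/g$ with $f,g\in A$, $s(g)=g$ and $g(t)\ne0$. Then
$$\tau_iy=C_iy-w_j(f)\,y\,g^{-1}\in\mathcal A.$$

By Lemma 3, $a+b=m+1$. Put
$$p=\prod_{j=1}^{a-1}c_{\gamma_j},\qquad \bar p=\prod_{j=1}^{a-1}c_{-\gamma_j},\qquad \mu=\prod_{j=a}^{b-1}c_{\gamma_j}.$$
Then $p\bar p=N$, and $\mu$ is an $s$-invariant unit.

Walking from $w_a\in H\mathcal O$ to the two ends gives elements $w_1\bar p$ and $w_m\,s(p)\,\mu$ of $H\mathcal O$. They lie in $\mathcal A$, since $M_{w_1t}=M_{w_mt}=0$ by Lemma 2. Apply (7) to each, and then walk to $w_b$ using (6). This shows that $\mathcal A$ contains
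$$w_b\,\mu\; p\,(1+s)\,c_\beta\,\bar p\qquad\text{and}\qquad w_b\,\mu\; s(\bar p)\,(1+s)\,c_\beta\, s(p).$$
In both elements, the component in $w_bsK$ is $w_bs\cdot\mu\, c_\beta\,\bar p\,s(p)$. Their difference is therefore $w_b\,\mu\,c_\beta(N-s(N))$. Hence $\mu(t)(\nabla N)\,w_bv=0$. Since $\nabla N\ne0$ and $w_b\in F_t$, we get $v=0$. ∎

### 4.3. The construction

**Proposition 5.** *If $R$ is not obstructed, then (3) defines an $H$-module.*

*Proof.* We distinguish cases by the number of positive poles.

**No pole.** Put $\gamma=w^{-1}\alpha_i$. Then $C_i\theta_w$ equals $\theta_wc_\gamma+\theta_{s_iw}$ if $\gamma>0$, and $\theta_wc_\gamma+\theta_{s_iw}n_\gamma$ if $\gamma<0$. So $\bigoplus_w\theta_w\mathcal O$ is an $H$-module.

If $w\notin F_t$ and $s_iw\in F_t$, then $\gamma$ is a negative zero. Hence replacing $\mathcal O$ by $\mathfrak m$ in the summands with $w\in F_t$ gives a submodule. The classes of the elements $w\in F_t$ form a basis of the quotient, and $H$ acts on them by (3).

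**At least two positive poles.** The reflections in poles permute the poles. Their mirrors therefore cut the plane into sectors of at most $m/2\le3$ chambers. The chambers of $F_t$ lie in one sector, and by (S1) they include neither its first nor its last chamber. So $m=6$ and $|F_t|=1$.

The $T_i$ then act by scalars, which satisfy the braid relation because $m$ is even. Both simple roots are zeros, so (1) gives $c_{\alpha_i}(t)\in\{0,q_i+q_i^{-1}\}$, and (2) holds.

**Exactly one positive pole.** Use the notation of §4.1. Choosing the other half-plane reverses the numbering, so we may assume $a+b\le m+1$. We realize $V_t$ as a subquotient of the $H$-module
$$(K\rtimes W)\otimes_{K\rtimes\langle s\rangle}K=\bigoplus_{j=1}^m w_j\otimes K.$$

For $f\in K$ put
$$D(f)=c_\beta f+s(c_\beta f)=c_\beta(f-s(f))+(c_\beta+c_{-\beta})\,s(f).$$
The map $D$ is linear over the $s$-invariants and takes $s$-invariant values. By (1) and Lemma 1, $D(\mathcal O)\subset\mathcal O$, and $D(f)(t)=\nabla f$ for $f\in\mathfrak m$.

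For $1\le j<m$ define
$$(x_j,y_j)=\begin{cases}(1,n_j)&\text{if }a\le j\le m-a,\\ (n_j,1)&\text{otherwise.}\end{cases}$$
Put $g_1=1$ and $g_{j+1}=g_jc_{\gamma_j}/x_j$. Since $s(x_j)=x_{m-j}$, the element $g_m$ is $s$-invariant.

Write $[f]_j=w_j\otimes g_jf$. The algebra $A$ acts on each summand through multiplication by elements of $\mathcal O$. By (6) and (7), the $C_i$ act as follows:
$$[f]_j\mapsto[c_{\gamma_j}f]_j+[x_jf]_{j+1},\qquad [f]_{j+1}\mapsto[c_{-\gamma_j}f]_{j+1}+[y_jf]_j,$$
$$[f]_1\mapsto[D(f)]_1,\qquad [f]_m\mapsto[D(f)]_m.$$
So ideals $I_1,\dots,I_m$ of $\mathcal O$ define a submodule $\bigoplus_j[I_j]_j$ provided that
$$x_jI_j\subset I_{j+1},\qquad y_jI_{j+1}\subset I_j,\qquad D(I_1)\subset I_1,\qquad D(I_m)\subset I_m.\tag{8}$$
We now choose ideals satisfying (8), with $I_j=\mathcal O$ for $j\le b$ and $y_bI_{b+1}\subset\mathfrak m$.

If $a+b\le m$, take all $I_j=\mathcal O$. This works because $y_b=n_b\in\mathfrak m$.

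If $a+b=m+1$, then $\nabla N=0$ by Lemma 3. Also $s(N)=n_b\cdots n_{m-1}$, and $(x_j,y_j)=(n_j,1)$ for $j\ge b$. For $f\in\mathcal O$,
$$D(s(N)f)(t)=\nabla(s(N)f)=-f(t)\nabla N=0.$$
So the ideal $I$ generated by $D(s(N)\mathcal O)$ lies in $\mathfrak m$. It is $D$-stable, because $D(fD(g))=D(f)D(g)$. For $j>b$ take
$$I_j=(n_b\cdots n_{j-1})+I.$$
Then (8) holds and $I_{b+1}\subset\mathfrak m$.

In both cases $x_{a-1}=n_{a-1}\in\mathfrak m$. Therefore (8) remains true when $I_a,\dots,I_b$ are replaced by $\mathfrak m$. Take the quotient of the first submodule by the second. For $a\le j\le b$ the ratio $g_j/g_a$ is a unit, so the classes of $w_j\otimes g_a$ for these $j$ form a basis of the quotient. By (6), $H$ acts on them by (3). ∎

## 5. Proof of Theorem A

**Weights of calibrated modules are skew.** Let $M$ be calibrated with $M_t\ne0$. By (5), $M_{wt}\ne0$ for all $w\in F_t$. Lemma 2 gives (S1). Proposition 4, applied at $wt$ to the subalgebra generated by $A,T_i,T_j$, gives (S2).

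**$V_t$ is a module.** Let $t$ be skew. The coefficients in (3) are defined by (S1), and the second relation in (2) follows directly from (3).

For the first relation, put $\gamma=w^{-1}\alpha_i$. If $\gamma$ is ordinary, $C_i$ acts on $\Bbbk v_w+\Bbbk v_{s_iw}$ with rank one, and with trace $q_i+q_i^{-1}$ by (1). If $\gamma$ is a zero, $C_i$ acts on $v_w$ by $c_\gamma(t)\in\{0,q_i+q_i^{-1}\}$. In both cases $C_i^2=(q_i+q_i^{-1})C_i$.

Let $m_{ij}<\infty$ and $w\in F_t$. The span of the $v_u$ with $u\in F_t\cap\langle s_i,s_j\rangle w$ is the space (3) for the rank two system $R_{ij}$ and the weight $wt$. The braid relation holds on it by Proposition 5. So $V_t$ is a module, and part 1 is proved.

**The modules $L(t,\rho)$.** The coefficients in (3) depend only on $wt$, so the free right action of $\Gamma_t$ on the basis commutes with $H$. This gives the stated weights and multiplicities.

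The operators in (5) satisfy $wv_1=v_w$. Hence $L(t,\rho)_t\cong\rho$ as a $\Gamma_t$-module, and $L(t,\rho)$ determines $\rho$. A submodule $L'$ is the sum of its weight spaces. By (5), $L'_t$ is $\Gamma_t$-stable and $L'_{wt}=wL'_t$. So $L'$ is zero or everything. This proves part 2.

**There are no others.** Let $M$ be simple and calibrated, with $M_t\neq0$ and $W_t$ finite. Let $M'$ be the span of all $\theta v$, where $v\in M_t$ and $\theta$ comes from a walk crossing no pole and at least one zero. If $\theta v\ne0$, Lemma 2 shows that the walk can be extended by any step without crossing a pole. Hence $M'$ is a submodule.

Suppose $M'=M$. Then $M_t$ is spanned by vectors $\theta v$ coming from such walks that end in $W_t$. These walks can be concatenated, since $W_t$ preserves the poles and the zeros. So for every $r$, the space $M_t$ is spanned by vectors coming from walks that end in $W_t$, cross no pole, and cross zeros at least $r$ times.

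Take $r>\max_{u\in W_t}\ell(u)$. A walk to $u$ crosses at most $\ell(u)$ pairs $\pm\gamma$ exactly once. So each of these walks crosses some pair of zeros at least twice, and (4) gives $M_t=0$. This is a contradiction.

Thus $M'=0$. Consequently the vectors $wv$, for $w\in F_t$ and $v\in M_t$, satisfy (3). The map
$$V_t\otimes_{\Bbbk\Gamma_t}M_t\to M,\qquad v_w\otimes v\mapsto wv$$
is therefore $H$-linear. By (5) it is well defined and injective on each weight space. Since $M$ is simple, it is an isomorphism, and $M_t$ is a simple $\Gamma_t$-module. ∎

## 6. Proof of Theorem B

Write $\Sigma=\Sigma_t$, and let $\mathcal K=\mathbb R_{\ge0}\Sigma$, a pointed polyhedral cone.

**Lemma 6.** *Let $E$ be a subspace spanned by elements of $\Sigma$. Then $E$ is the span of a face of $\mathcal K$ if and only if $wE$ is spanned by simple roots for some $w\in F_t$.*

*Proof.* Suppose $wE$ is spanned by the $\alpha_i$ with $i\in J$. Define a linear form $x$ by $x(w^{-1}\alpha_i)=0$ for $i\in J$ and $x(w^{-1}\alpha_i)=1$ otherwise. It vanishes on $E$ and is positive on $\Sigma\setminus E$. So it exposes a face spanning $E$.

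Conversely, let $x$ vanish on $E$ and be positive on $\Sigma\setminus E$. After a small perturbation within $E^\perp$, it vanishes on no root outside $E$. Then $\{\alpha:x(\alpha)>0\}\cup(R^+\cap E)$ is a positive system $w^{-1}R^+$. It contains $\Sigma$, so $w\in F_t$. Since $x\ge0$ on this positive system, $E$ is spanned by those of its simple roots on which $x$ vanishes. ∎

By Lemma 6, (S1) is equivalent to (B1). Also, (S2) fails if and only if $\mathcal K$ has an *obstructed face*, meaning a two-dimensional face whose span meets $R$ in an obstructed subsystem.

Assume (B1), and let $\beta\in\Sigma$ be a pole. We claim:
$$\text{if $\varepsilon$ is a wall and }k=\langle\varepsilon,\beta^\vee\rangle>0,\text{ then }-s_\beta\varepsilon\in\Sigma.\tag{9}$$
Indeed, $s_\beta\varepsilon$ is special. If it were positive, $\varepsilon=s_\beta\varepsilon+k\beta$ would not be extreme. Since $k\beta=\varepsilon+(-s_\beta\varepsilon)$, such a wall lies in every face containing $\beta$.

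Suppose a face is obstructed with pole $\beta$. By (B1), its extreme rays are spanned by its two zeros $\delta,\delta'$, and $\beta$ is a positive combination of them. Since $s_\beta\delta=\pm\delta'$ and $\delta-s_\beta\delta\in\mathbb R\beta$, we must have $s_\beta\delta=-\delta'$. So both walls pair positively with $\beta^\vee$. By (9), no other wall does. Thus (B2) fails.

Conversely, suppose (B2) fails for $\beta,\delta,\delta'$. Then $s_\beta\delta=-\delta'$ and $\delta+\delta'=k\beta$, where $k=\langle\delta,\beta^\vee\rangle=\langle\delta',\beta^\vee\rangle>0$. Consider any expression
$$\delta+\delta'=a\delta+a'\delta'+\sum_\varepsilon a_\varepsilon\varepsilon$$
with nonnegative coefficients, where $\varepsilon$ runs over the other walls. Pairing with $\beta^\vee$ gives $a+a'\ge2$, so we may assume $a\ge1$. Then
$$(1-a')\delta'=(a-1)\delta+\sum_\varepsilon a_\varepsilon\varepsilon.$$
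Since $\delta'$ is extreme, $a'\ge1$. Since $\mathcal K$ is pointed, all $a_\varepsilon$ vanish. So the smallest face containing $\beta$ is spanned by $\delta$ and $\delta'$, and it is obstructed. Theorem A(1) completes the proof. ∎

## 7. Proof of Theorem C

Assume $e\ge h$. Then $q^2\ne1$, the set of poles is $Z$, and the set of zeros is $P\cup-P$.

**Lemma 7.** *If $e>h$ or $Z\ne\emptyset$, there is a real linear form $g$ with $g=0$ on $Z$ and $g=1$ on $P$.*

*Proof.* Let $\Delta$ consist of the simple roots of $Z^+$, together with those $\delta\in P$ for which $\delta-\beta\notin R$ for all $\beta\in Z^+$. Every element of $P$ is an element of $\Delta\cap P$ plus a sum of elements of $Z^+$. So it suffices to show that $\Delta$ is linearly independent.

No difference of two elements of $\Delta$ is a root, so their mutual inner products are nonpositive. If $\Delta$ is dependent, some connected component $\Delta_0$ of its diagram is therefore of affine type. By [Ka, Chapter 4], there is a relation $\sum_{\delta\in\Delta_0}a_\delta\delta=0$ with positive integer coefficients and some $a_{\delta_0}=1$. Moreover $\Delta_0\setminus\{\delta_0\}$ is linearly independent.

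Choose a positive system of $R$ containing $\Delta_0\setminus\{\delta_0\}$. Using heights for this system,
$$\sum_{\delta\ne\delta_0}a_\delta\le\operatorname{ht}(-\delta_0)\le h-1.$$
The sum $\sum_{\delta\in\Delta_0\cap P}a_\delta$ is positive, because the simple roots of $Z^+$ are independent. Evaluating $t$ on the relation shows that $e$ is finite and divides this sum. Hence
$$h\le e\le\sum_{\delta\in\Delta_0\cap P}a_\delta\le\sum_{\delta\in\Delta_0}a_\delta\le h.$$
So $e=h$ and $\Delta_0\subset P$. Also $-\delta_0$ is the highest root, and $\Delta_0\setminus\{\delta_0\}$ is the whole simple system. Then $\Delta_0$ spans, so $\Delta=\Delta_0$ and $Z=\emptyset$. This contradicts the hypothesis. ∎

In particular, under this hypothesis $P\cap-P=\emptyset$, and every zero has multiplicity one.

The next lemma is known; see [Pan]. We deduce it from a theorem of Shi [Sh]: *for every upper set $I$ in the poset of positive roots of a finite crystallographic root system, there is a linear form $y$ with $y>1$ on $I$ and $0<y<1$ on the other positive roots.*

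**Lemma 8.** *Assume the hypothesis of Lemma 7. For every ideal $U\subset P$ there is a linear form that is positive on $Z^+\cup U$ and negative on $P\setminus U$.*

*Proof.* Let $R'$ be the subsystem of roots in the $\mathbb Z$-span of $Z\cup P$. On $R'$ the form $g$ is integral and $t(X^\alpha)=q^{2g(\alpha)}$. So the roots of $R'$ with $g=0$ and with $g=1$ are exactly $Z$ and $P$.

The set $Z^+\cup\{g>0\}$ is a positive system of $R'$. Its subset $U\cup\{g\ge2\}$ is closed under adding simple roots, so it is an upper set. Take $y$ from Shi's theorem and extend it linearly. Then $y-g$ has the required signs. ∎

### Part 1

If $Z=\emptyset$, then $t$ is skew and the dominance condition is empty. So assume $Z\ne\emptyset$. Put $U=P\cap R^+$. This is an ideal, and
$$\Sigma=Z^+\sqcup U\sqcup-(P\setminus U).$$
For $\beta$ simple in $Z^+$, put
$$U_\beta=\{\delta\in U:s_\beta\delta<0\},\qquad d_\beta=\sum_{\delta\in U_\beta}\langle\delta,\beta^\vee\rangle.$$
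Every term of $d_\beta$ is a positive integer. The reflection $s_\beta$ permutes $U\setminus U_\beta$ and permutes $Z^+\setminus\{\beta\}$. Hence $\langle\kappa(U),\beta^\vee\rangle=d_\beta-2$. We must show that $t$ is skew if and only if every $d_\beta\ge2$.

**Suppose $t$ is not skew.** For $\delta\in U_\beta$, the sum $\delta+(-s_\beta\delta)$ of two elements of $\Sigma$ is a positive multiple of $\beta$. So $U_\beta$ lies in every face containing $\beta$.

If a pole $\beta$ is a wall, then it is simple in $Z^+$ and $U_\beta=\emptyset$. Thus $d_\beta=0$.

Otherwise there is an obstructed face, with pole $\beta$ and walls $\delta$ and $\delta'=-s_\beta\delta$. The root $\beta$ is the only pole in this face, so it is simple in $Z^+$. Since $g(\delta)+g(\delta')=0$, exactly one of the two walls lies in $P$, say $\delta$. Then $U_\beta=\{\delta\}$.

The only elements of $P$ in the span of the face are $\delta$ and $s_\beta\delta$. Since $\delta-\beta\in P$, we get $s_\beta\delta=\delta-\beta$. Thus $d_\beta=1$.

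**Suppose $t$ is skew and some $d_\beta\le1$.** The root $\beta$ is a nonnegative combination of walls, so some wall $\varepsilon$ pairs positively with $\beta^\vee$. By (9), for any such wall, either $\varepsilon$ or $-s_\beta\varepsilon$ lies in $U_\beta$. It follows that
$$U_\beta=\{\delta\},\qquad\langle\delta,\beta^\vee\rangle=1,\qquad\delta-\beta<0,$$
and that every such wall is $\delta$ or $\delta'=\beta-\delta$. We show that (B2) fails. Below, $\beta_1\ne\beta$ denotes a simple root of $Z^+$, so $l=-\langle\beta_1,\beta^\vee\rangle\ge0$.

*The root $\delta$ is a wall.* Suppose $\delta-\beta_1\in U$. Then $s_\beta(\delta-\beta_1)=(\delta-\beta)-\beta_1-l\beta$ is negative, so $\delta-\beta_1\in U_\beta$. This is impossible. Also $\delta-\beta\notin U$. Hence $U\setminus\{\delta\}$ is an ideal. Lemma 8 gives a form that is negative on $\delta$ and positive on $\Sigma\setminus\{\delta\}$.

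*The root $\delta'$ is a wall.* Suppose $\eta=\delta-\beta+\beta_1$ is a negative root. Then $s_\beta\eta=\delta+\beta_1+l\beta$ lies in $U_\beta$, which is impossible. Hence $U\cup\{\delta-\beta\}$ is an ideal. Lemma 8 gives a form that is negative on $\delta'$ and positive on $\Sigma\setminus\{\delta'\}$.

*Their plane is obstructed.* Applying $g$ shows that the only poles in $\mathbb R\delta+\mathbb R\beta$ are $\pm\beta$. It also shows that the elements of $P$ in this plane are the roots in $\delta+\mathbb R\beta$, which form the $\beta$-string through $\delta$.

If this string were larger than $\{\delta-\beta,\delta\}$, it would contain $\delta+\beta$. Then $s_\beta(\delta+\beta)=\delta-2\beta<0$ would put $\delta+\beta$ in $U_\beta$. So the zeros in the plane are exactly $\pm\delta$ and $\pm\delta'$. As $\langle\delta,\beta^\vee\rangle=1$, the plane is obstructed.

Thus (B2) fails, contradicting Theorem B. This proves part 1.

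### Part 2

For the weight lattice, $W_t$ is generated by the reflections in $Z$, by Steinberg's theorem [St, 4.2, 5.3]. So all the groups $\Gamma_{wt}$ are trivial, and each weight in $Wt$ is uniquely of the form $wt$ with $wZ^+\subset R^+$.

For such $w$, the set $U_w=P\cap w^{-1}R^+$ is an ideal. Every ideal arises in this way: perturb the form of Lemma 8 so that it vanishes on no root, and take the corresponding positive system. We have
$$\Sigma_{wt}=w\bigl(Z^+\sqcup U_w\sqcup-(P\setminus U_w)\bigr).$$
Hence $F_{wt}\,w=\{u:uZ^+\subset R^+,\ U_u=U_w\}$. By part 1, $wt$ is skew if and only if $\kappa(U_w)$ is dominant. Part 2 now follows from Theorem A.

### Part 3

Let $e=h-1$. There is a one-dimensional module with $T_i\mapsto q$ and weight $t$ satisfying $t(X^\alpha)=q^{2\operatorname{ht}\alpha}$. For this weight, $Z^+$ consists of the highest root $\varphi$, and $P\cap R^+$ is the set of simple roots. Outside type $A$, exactly one simple root pairs nontrivially with $\varphi^\vee$, and that pairing is $1$. Hence $\langle\kappa(P\cap R^+),\varphi^\vee\rangle=-1$, although the module is calibrated. ∎

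## 8. Examples

**Type $A$.** Theorem C(1) reduces to the familiar rule: between two consecutive occurrences of a content, both neighbouring contents must occur.

**Types $D_n$ and $E_n$.** Let $\Lambda$ be the weight lattice and let $q$ not be a root of unity. Let $t(X^{\alpha_i})$ equal $1$ at the branch node $\beta$ and $q^2$ at the other nodes. Then $Z^+=\{\beta\}$, and $P$ consists of three chains $\{\alpha_i,\alpha_i+\beta\}$ and $n-4$ isolated roots.

An ideal $U$ has $\kappa(U)$ dominant exactly when it meets at least two of the chains in a single element. So there are exactly $7\cdot2^{n-4}$ simple calibrated modules with this central character. In type $E_8$ there are $112$.

**Unequal parameters in type $B_2$.** Take the weight lattice. Let the simple root $\varepsilon_2-\varepsilon_1$ have parameter $q$ and the simple root $\varepsilon_1$ have parameter $p$, where $p^2,q^2\ne1$. Let $t(X^{\varepsilon_1})=q^2$ and $t(X^{\varepsilon_2})=1$.

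Then $\varepsilon_2$ is a pole and $\varepsilon_2\pm\varepsilon_1$ are zeros. By Theorem A, $t$ occurs in a calibrated module exactly when $q^2=p^{\pm2}$, or $q^2=-1$, or $\operatorname{char}\Bbbk=2$.

**Higher multiplicities.** In type $F_4$ over $\mathbb C$, let the short roots have parameter $1$. Let $t$ be generic subject to $t(X^{\alpha_i})=1$ for the two short simple roots. No root is special, so $F_t=W$ and $\Gamma_t=S_3$. The two-dimensional representation of $S_3$ gives a simple calibrated module of dimension $384$, all of whose weights have multiplicity $2$.
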